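\documentclass{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\pet}{\pi_1^{\sf \acute et}}
\newcommand{\pF}{\pi_1^{F\text{-}\sf div}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}
\title{Descent of $F$-divided bundles along non-surjective morphisms}
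\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:X\to Y$ be a morphism of smooth projective varieties in positive characteristic that induces an isomorphism of \'etale fundamental groups. We do not assume that $f$ is surjective. We show that every $F$-divided bundle of rank two on $X$ descends to $Y$ as soon as one of the two varieties lifts to characteristic zero. The proof rests on an analogue of the Corlette--Simpson theorem for $F$-divided bundles. In any rank and without liftability, we prove descent for bundles coming from curves or from $\tau$-sheaves. This answers a question of H.~Esnault when $X$ is the image of a product of curves and when $\dim Y\le 2$. Finally, we show that the dynamical Mordell--Lang property, which would settle her question in general, fails for some $F$-divided bundles on curves.
\end{abstract}

\section*{Introduction}

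Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a smooth projective $k$-variety. An \emph{$F$-divided bundle} $\EE$ on $X$ consists of vector bundles $E_0,E_1,\dots$ and isomorphisms $F^*E_{n+1}\simeq E_n$, where $F$ is the absolute Frobenius morphism. These objects play the role of flat connections, and they are the representations of an affine group scheme $\pF(X)$. Over $\CC$, a theorem of A.~Grothendieck \cite{Gr} says that a morphism of projective varieties inducing an isomorphism on $\pet$ identifies the categories of local systems. H.~Esnault \cite[Question 3.2 (i)]{Es} asked whether the same holds for $F$-divided bundles.

For the map to a point this is Gieseker's conjecture, proved by H.~Esnault and V.~Mehta \cite{EM}. For surjective morphisms it was proved by X.~Sun and L.~Zhang \cite{SZ} and, allowing a normal source, by A.~Langer \cite{La25}. For an arbitrary morphism, pullback is fully faithful \cite[Theorem I]{SZ}, and rank one was studied by L.~Kindler \cite{Ki}. What remains is to extend a bundle from $f(X)$ to a variety of larger dimension, where descent theory is not available.

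We say that $\EE$ \emph{descends} if $\EE\simeq f^*\GG$ for an $F$-divided bundle $\GG$ on $Y$. We say that $\EE$ \emph{comes from a curve} if there are a smooth projective variety $X'$, a surjective morphism $u:X'\to X$ and a morphism $v:X'\to C$ to a smooth projective curve such that $u^*\EE$ is a pullback by $v$. Bundles coming from $\tau$-sheaves, a class that includes those defined by Drinfeld's shtukas, are described in Subsection \ref{tau}. A variety \emph{lifts to characteristic zero} if it is the special fibre of a smooth projective scheme over a complete discrete valuation ring of mixed characteristic, with any ramification.

\begin{Theorem}\label{main1}
Let $f:X\to Y$ be any morphism of smooth projective $k$-varieties such that $f_*:\pet(X)\to\pet(Y)$ is an isomorphism.
\begin{enumerate}
\item If $X$ or $Y$ lifts to characteristic zero, then every $F$-divided bundle of rank two on $X$ descends.
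\item If $X$ is the image of a product of smooth projective curves under a morphism, or if $\dim Y\le 2$, then $f_*:\pF(X)\to\pF(Y)$ is an isomorphism.
\item Without further assumptions, every $F$-divided bundle on $X$ that comes from a curve or from a $\tau$-sheaf descends, and so does every successive extension of such bundles.
\end{enumerate}
\end{Theorem}

There is no restriction on $p$, and in the first part $f$ itself need not lift. That part follows from a structure theorem modelled on the classification of rank two complex local systems by K.~Corlette and C.~Simpson \cite{CS}. Their second alternative, given by Shimura varieties, does not occur here.

\begin{Theorem}\label{main2}
Let $X$ be a smooth projective $k$-variety that lifts to characteristic zero, and let $\EE$ be an $F$-divided bundle of rank two whose monodromy group contains $\SL_2$. Then there are a connected finite \'etale cover $X_1\to X$ and a morphism from $X_1$ to a smooth projective curve such that $\End\EE|_{X_1}$ is a pullback from this curve.
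\end{Theorem}

The same method gives a negative answer to the finiteness question of \cite[\S 5.4]{Es}; see Proposition \ref{finiteness}.

We do not settle Esnault's relative question in general. Theorem \ref{ML} shows that $\EE$ descends whenever the sequence $(E_n)$, which is a backward orbit of Frobenius on a moduli space, has the dynamical Mordell--Lang property. It is tempting to look for a general proof of this property, but it is false.

\begin{Theorem}\label{main3}
For every $p$ there are a smooth projective curve $C$ over $\bar\FF_p$, an $F$-divided bundle $\EE$ of rank two on $C$, and an algebraic family of bundles on $C$ that contains $E_n$ for infinitely many $n$ but has no \'etale trivializable member.
\end{Theorem}

As in \cite{EM,SZ,La25}, we approximate $F$-divided bundles by representations of $\pet$ using Hrushovski's theorem. Theorem \ref{main2} combines this with the theorem of M.~Gromov and R.~Schoen on actions of K\"ahler groups on trees and with the descent theorem of \cite{La25}. Maps to curves are transported from $X$ to $Y$ by a cup product argument in the spirit of the Siu--Beauville theorem.

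Section 1 collects the facts on moduli and periodic points that we need. Section 2 gives two general descent criteria. Theorems \ref{main1} and \ref{main2} are proved in Section 3, and Theorem \ref{main3} in Section 4.

\section{Preliminaries}

Varieties are integral. Unless we say otherwise, they are smooth and projective over $k$.

\subsection{$F$-divided bundles}

We use the following known results.
\begin{enumerate}
\item[(F1)] The isomorphism classes of the $E_n$ determine $\EE$ up to isomorphism \cite[Proposition 1.7]{Gi}.
\item[(F2)] The $E_n$ have numerically trivial Chern classes. For $n\gg0$ they are slope semistable, and they are slope stable if $\EE$ is simple \cite[\S 2]{EM}.
\item[(F3)] Monodromy groups are smooth and become connected on a finite \'etale cover \cite{dS07}. The functor $\pF$ commutes with products \cite{Gi,dS15}.
\item[(F4)] If $f$ is surjective on $\pet$, then $f^*$ is fully faithful \cite[Theorem I]{SZ}. If $f$ is also a surjective morphism, then it is faithfully flat on $\pF$, and it is an isomorphism on $\pF$ when it is one on $\pet$ \cite[Theorem 0.2]{La25}.
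\item[(F5)] Let $g:X\to S$ satisfy $g_*\cO_X=\cO_S$, and let $\EE$ have rank $r$. Suppose that for every closed point $s$ we have $h^0((X_s)_{\sf red},E_n)\ge r$ for infinitely many $n$. Then $\EE$ is a pullback from $S$.
\end{enumerate}
For (F5), note that on a reduced fibre the $p$-linear maps $H^0(E_{n+1})\to H^0(E_n)$ are injective, so their inverse limit has dimension at least $r$. Hence $\EE$ is trivial on this fibre by \cite[Lemma 1.2]{La25}, and \cite[Corollary 2.4]{La25} applies.

A surjective morphism has open image on $\pet$. So by (F4), an $F$-divided bundle that is trivialized by a surjective morphism is already trivial on a finite \'etale cover.

\subsection{Representation schemes and periodic points}

Fix $x\in X(k)$. Let $R(X)=R(r,X,x)$ be Sun's representation scheme (\cite[Theorem 2.3]{Su}, in the form of \cite[Theorem 1.5]{La25}). It is a fine moduli scheme of finite type. It classifies Gieseker semistable vector bundles of rank $r$ with a frame at $x$, numerically trivial Chern classes, and Jordan--H\"older factors locally free at $x$. It contains all framed \'etale trivializable bundles and, for a given $\EE$, all framings of $E_n$ with $n\gg0$ (see \cite[\S 1]{SZ}).

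Pulling back a family on $X\times T$ by the absolute Frobenius of $X\times T$ defines a $k$-morphism $\Phi:R(X)^\circ\to R(X)$ on an open subscheme $R(X)^\circ$. Its differential is zero, because the Frobenius of $X\otimes k[\epsilon]$ factors through $X$. By \cite{LS}, the periodic points of $\Phi$ correspond to the continuous homomorphisms $\pet(X,x)\to\GL_r(\bar\FF_p)$. Morphisms between such bundles are the same as morphisms of representations over $k$.

Let $R$ be a finite product of representation schemes. We call a closed subset $Z\subset R$ \emph{recurrent} if $Z\cap R^\circ$ and $\Phi(Z\cap R^\circ)$ are both dense subsets of $Z$. In this case $\Phi$ permutes the generic points of $Z$. Over $\bar\FF_p$ the next lemma is the argument of \cite{Fa} and \cite[Theorem 3.14]{EM}. Since $d\Phi=0$, it extends to any $k$.

\begin{Lemma}\label{density}
If $Z$ is recurrent and $U\subset Z$ is dense and open, then the periodic points whose orbit lies in $U$ are dense in $Z$.
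\end{Lemma}

\begin{proof}
Let $Z'$ be a component of $Z$, and choose $a\ge1$ such that $\psi=\Phi^a$ fixes its generic point. Let $U'\subset Z'$ be any non-empty smooth affine open subset on which $\Phi^0,\dots,\Phi^a$ are defined and take values in $U$. Spread out $U'\subset Z'$ and $\psi$ over $S$, the spectrum of a finitely generated subring of $k$. We may assume that $U'_S\to S$ is smooth with geometrically integral fibres, that $\psi$ is dominant on the fibres, and that its relative differential vanishes.

Let $s\in S$ be closed. By \cite[Corollary 1.2]{Hr} there is a point $z\in U'_s(\bar\FF_p)$ such that $\psi(z)$ is a Galois conjugate of $z$ over $\kappa(s)$. So $z$ has some period $n$ and its orbit stays in $U'_s$. On the open set where $\psi,\dots,\psi^n$ are defined and take values in $U'_S$, the fixed scheme of $\psi^n$ is \'etale over $S$ by the Jacobian criterion. It is non-empty, so it has a point over $\operatorname{Spec}k\to S$. This gives the required periodic point in $U'$.
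\end{proof}

For an $F$-divided bundle $\EE$, consider the closure in $R(X)$ of the set of all framings of the $E_n$ with $n\ge m$. For $m\gg0$ it does not depend on $m$, and we call it the \emph{limit set} $Z(\EE)$. It is recurrent and $\GL_r$-invariant. Each of its non-empty open subsets contains a framing of $E_n$ for infinitely many $n$. The limit set of a finite tuple of $F$-divided bundles is defined in the same way.

\section{Descent criteria}

In this section $f:X\to Y$ is a morphism inducing an isomorphism on $\pet$. We frame bundles on $Y$ at $f(x)$. Then $f^*$ is a bijection between the periodic points of $R(Y)$ and those of $R(X)$.

\subsection{Extensions and adjoint bundles}

\begin{Lemma}\label{easy}
\begin{enumerate}
\item Let $Y_1\to Y$ be a connected finite \'etale cover and let $X_1=X\times_YY_1$. If $\EE|_{X_1}$ descends to $Y_1$, then $\EE$ descends to $Y$.
\item Every $F$-divided line bundle descends.
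\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume that the cover is Galois. By (F4) the descent datum of $\EE|_{X_1}$ comes from $Y_1$.

(2) The map ${\rm Pic}^\tau(Y)(k)\to{\rm Pic}^\tau(X)(k)$ is bijective on torsion of order prime to $p$. Its kernel and cokernel are therefore finite $p$-groups. So it is bijective on the inverse limits under multiplication by $p$, and these classify $F$-divided line bundles.
\end{proof}

\begin{Proposition}\label{extensions}
If $\EE$ or $\End\EE$ is a successive extension of $F$-divided bundles that descend, then $\EE$ descends.
\end{Proposition}

\begin{proof}
Let $T$ be the identity functor or $\End$, so that $T(\EE)$ has a filtration with quotients $f^*\HH^1,\dots,f^*\HH^m$. Let $Z$ be the limit set of $(\EE,\HH^1,\dots,\HH^m)$. Consider two conditions on a point $(E,H^1,\dots,H^m)$ of $Z$:
\begin{enumerate}
\item[(a)] $T(E)$ has a filtration with quotients $f^*H^1,\dots,f^*H^m$;
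\item[(b)] $E\simeq f^*G$ for some $G\in R(Y)$ such that $T(G)$ has a filtration with quotients $H^1,\dots,H^m$.
\end{enumerate}
Both are constructible by Chevalley's theorem, and (a) holds on a dense subset. At a periodic point the filtration in (a) is a filtration of representations, so (a) implies (b). By Lemma \ref{density}, (b) holds on a dense open subset of $Z$. Thus for infinitely many $n$ there is $G^{(n)}\in R(Y)$ such that $f^*G^{(n)}\simeq E_n$ and $T(G^{(n)})$ is an extension of the $H^i_n$.

Choose $n_0$ such that all $H^i_n$ with $n\ge n_0$ are slope semistable. For $0\le j\le n-n_0$ the bundle $T(F^{j*}G^{(n)})$ is an extension of the $H^i_{n-j}$. Hence $F^{j*}G^{(n)}$ is slope semistable with numerically trivial Chern classes. By \cite[Theorem 4.4]{La04}, all such bundles occur in one family $\cG$ over a $k$-scheme $S$ of finite type. The conditions
$$F^*\cG_{s_{n+1}}\simeq\cG_{s_n},\qquad f^*\cG_{s_n}\simeq E_n\qquad(n\ge n_0)$$
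on a sequence $(s_n)$ of points of $S$ are constructible, and we have just satisfied any finitely many of them. By compactness of the constructible topology, they have a common solution over an algebraically closed field $K\supset k$. By (F1) we obtain $\GG$ on $Y_K$ and an isomorphism $f^*\GG\simeq\EE_K$.

Transport a compatible system of frames from $\EE$ to $\GG$. For $\gamma\in{\rm Aut}(K/k)$, the framed objects $f^*\gamma^*\GG$ and $f^*\GG$ are isomorphic. By (F4) over $K$, so are $\gamma^*\GG$ and $\GG$. Therefore for $n\gg0$ the point $G_n\in R(Y)(K)$ is fixed by ${\rm Aut}(K/k)$, so it is defined over $k$. Bundles over $k$ that become isomorphic over $K$ are isomorphic, and (F1) finishes the proof.
\end{proof}

\subsection{The Mordell--Lang property}

\begin{Definition}
We say that $\EE$ has the \emph{Mordell--Lang property} if every $\GL_r$-invariant nowhere dense closed subset of $Z(\EE)$ contains a framing of $E_n$ for only finitely many $n$.
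\end{Definition}

Return sets of backward orbits were studied in general by J.~Bell, D.~Ghioca and T.~Tucker \cite{BGT}, who control them up to sets of Banach density zero.

\begin{Theorem}\label{ML}
If $\EE$ has the Mordell--Lang property, then it descends.
\end{Theorem}

\begin{proof}
Put $Z=Z(\EE)$. Let $B\subset R(Y)$ be the closure of the set of periodic points $G$ with $f^*G\in Z$. It is recurrent. It is also $\GL_r$-invariant, since this set is stable under $\GL_r(\bar\FF_p)$. Let $B^*\subset B$ be the dense open subset on which $f^*G\in R(X)$. Pullback defines a morphism $\varphi:B^*\to Z$, whose image is dense by Lemma \ref{density}.

We claim that $\varphi$ is generically finite on every component of $B^*$. Suppose that it is not. By Lemma \ref{density}, the offending component contains a point $G$, of some period $m$, such that $\Phi|_B$ is quasi-finite along the orbit of $G$. Near $G$, the quasi-finite map $\Phi^m$ preserves the fibre $\varphi^{-1}(\varphi(G))$. Hence a power of $\Phi^m$ maps a positive-dimensional component of this fibre dominantly to itself. The closures of the iterated images of that component form a recurrent set, so the component contains infinitely many periodic points. They all have the same pullback to $X$, which is impossible.

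Consequently there is an invariant nowhere dense closed subset $N\subset Z$ outside which the fibres of $\varphi$ are finite, non-empty and contained in $R(Y)^\circ$. Choose framings $e_n$ of $E_n$ with $\Phi(e_{n+1})=e_n$. For $n\gg0$ we have $e_n\notin N$, and $\Phi$ maps $\varphi^{-1}(e_{n+1})$ to $\varphi^{-1}(e_n)$. An element of the inverse limit of these finite non-empty sets defines $\GG$ with $f^*\GG\simeq\EE$.
\end{proof}

\subsection{$\tau$-sheaves}\label{tau}

Let $q=p^e$ and let $A$ be an affine $\FF_q$-scheme of finite type. By a \emph{$\tau$-sheaf} we mean a vector bundle $\cE$ on $X\times_{\FF_q}A$ with an isomorphism $(F^e\times1)^*\cE\simeq\cE$. For example, a shtuka \cite{Dr} with legs at fixed closed points restricts to a $\tau$-sheaf away from the legs. For $a\in A(k)$ we have $F^{e*}\cE_a\simeq\cE_{a^q}$. So there is an $F$-divided bundle with $E_{en}=\cE_{a^{1/q^n}}$, and we say that it \emph{comes from a $\tau$-sheaf}.

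\begin{Proposition}\label{tauML}
An $F$-divided bundle that comes from a $\tau$-sheaf has the Mordell--Lang property.
\end{Proposition}

\begin{proof}
We first show that for a function $P$ on $A_k$, the set of $n$ with $P(a^{1/q^n})=0$ is eventually periodic. The equation has the form $\sum_i r_ic_i^{q^n}=0$, where the $r_i$ and $c_i$ lie in a field $K\subset k$ that is finitely generated over $\bar\FF_p$. Write $r_i=\sum_j\lambda_{ij}s_j$, with $\lambda_{ij}\in\bar\FF_p$ and with the $s_j$ linearly independent over $\bar\FF_p$.

Let $W_n$ be the $K$-span of the linear relations among the $s_j$ with coefficients in $K^{q^n}$. These spaces decrease, so they stabilize. The reduced echelon basis of the limit has entries in $\bigcap_nK^{q^n}=\bar\FF_p$, so the limit is zero. For $n\gg0$ our equation is therefore equivalent to the system $\sum_i\lambda_{ij}^{1/q^n}c_i=0$ for all $j$, which is periodic in $n$.

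Now let $N\subset Z(\EE)$ be closed and invariant. Belonging to $N$ is a constructible condition on the members of each of the families $F^{j*}\cE$. So the set of $n$ with $E_n\in N$ is eventually periodic. If it is infinite, then $Z(\EE)$ is covered by the closures of finitely many iterated images of $N$. This gives $\dim N=\dim Z(\EE)$, so $N$ is not nowhere dense.
\end{proof}

\section{Bundles coming from curves}

\subsection{Removing ramification}

\begin{Proposition}\label{unramify}
If $\EE$ comes from a curve, then there are a connected finite \'etale cover $X_1\to X$ and a morphism $X_1\to C_1$ to a curve such that $\EE|_{X_1}$ is a pullback from $C_1$.
\end{Proposition}

\begin{proof}
We may assume that no surjective morphism trivializes $\EE$. Let $u:X'\to X$ and $v:X'\to C$ satisfy $u^*\EE\simeq v^*\HH$, with $u$ surjective. After cutting $X'$ by general hyperplanes, $u$ is generically finite. The map $v$ is not constant, and by Stein factorization we may assume that $v_*\cO_{X'}=\cO_C$.

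For every $c\in C(k)$,
\begin{equation}\label{star}
\text{the set } v\bigl(u^{-1}(u(X'_c))\bigr)\text{ is finite.}
\end{equation}
Otherwise some curve $\Gamma$ would have two maps to $X'$ with the same composite to $X$, one dominating $C$ and one landing in $X'_c$. Then $\HH$ would be trivial on $\Gamma$, and $\EE$ would be trivial on an alteration of a component of $X'\times_C\Gamma$.

The image of $(u,v)$ is a divisor in $X\times C$, and it is finite over $X$ by \eqref{star}. It defines a non-constant morphism from $X$ to a symmetric power of $C$. Again by \eqref{star}, this morphism contracts each of the connected sets $u(X'_c)$. So its Stein factorization is a fibration $g:X\to C_0$ over a curve, and $gu$ factors through $v$.

Let $Q$ be the image of $\pet(X)$ in the product of all representations given by periodic points of $Z(\EE)$. By semicontinuity, the corresponding bundles have at least $r={\rm rk}\,\EE$ independent sections on each $(X'_c)_{\sf red}$. So $\pet(X'_c)$ has trivial image in $Q$.

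Let $c_0\in C_0$ be the image of $c$. The groups $\pet(X'_c)$ and $\pet(X_{c_0})$ are those of the regular connected schemes $X'\times_C\operatorname{Spec}\cO^h_{C,c}$ and $X\times_{C_0}\operatorname{Spec}\cO^h_{C_0,c_0}$. The first scheme is dominant and generically finite over the second. Hence the image $Q_{c_0}$ of $\pet(X_{c_0})$ in $Q$ is finite. By \cite[Lemma 1.7]{La25}, for all but finitely many $c_0$ it is conjugate to the image of the fundamental group of the geometric generic fibre. So there is an open normal subgroup $Q_1\subset Q$ that meets every $Q_{c_0}$ trivially.

Let $X_1\to X$ be the cover defined by $Q_1$, and let $X_1\to C_1$ be the Stein factorization of $X_1\to C_0$. The periodic points of $Z(\EE)$ are trivial on every closed fibre of $X_1\to C_1$. By Lemma \ref{density} and semicontinuity, $E_n$ has at least $r$ independent sections on each reduced closed fibre for $n\gg0$. Now apply (F5).
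\end{proof}

\begin{Theorem}\label{curves}
Let $f:X\to Y$ induce an isomorphism on $\pet$. Then every $F$-divided bundle on $X$ that comes from a curve descends.
\end{Theorem}

\begin{proof}
By Proposition \ref{unramify} and Lemma \ref{easy}, we may assume that $\EE=g^*\HH$ for some $g:X\to C$. If $g$ is constant or $C$ is rational, then $\EE$ is trivial. Otherwise embed $C$ in its Jacobian $J$.

The group $\pet(\Alb X)$ is the maximal torsion-free abelian quotient of $\pet(X)$ (see \cite{KL}). So $\Alb X\to\Alb Y$ is an isogeny with infinitesimal kernel, and this kernel is killed by a power of the relative Frobenius. Replacing $C$ by a Frobenius twist does not change its category of $F$-divided bundles \cite[Lemma 1.3]{La25}. After doing so, we obtain a morphism $h:Y\to J$ with $hf=g$.

The homomorphism $h_*:\pet(Y)\to\pet(J)$ factors through $\pet(C)$, which has $\ell$-cohomological dimension $2$ for $\ell\ne p$. Since $H^4(J,\mathbb Q_\ell)$ is spanned by products of classes of degree one, $h^*$ vanishes on it. If $h(Y)$ had dimension at least two, the square of an ample class on $J$ would have non-zero pullback. So $h(Y)$ is an irreducible curve containing $C$, that is, $h(Y)=C$. Then $\EE=f^*h^*\HH$.
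\end{proof}

\subsection{Bundles of rank two}

We use the following theorem of Gromov and Schoen (\cite{GS}; see \cite{DP} for this formulation). Suppose that the fundamental group of a compact K\"ahler manifold $M$ acts minimally on a simplicial tree that is neither a point nor a line, and that it fixes no end. Then $M$ fibres over a compact Riemann surface in such a way that the fundamental group of a general fibre acts trivially on the tree.

\begin{Proposition}\label{ranktwo}
Let $X\to X_0$ induce an isomorphism on $\pet$, and assume that $X_0$ lifts to characteristic zero. Let $\EE$ be an $F$-divided bundle of rank two on $X$ whose monodromy group contains $\SL_2$. Then $\End\EE$ comes from a curve.
\end{Proposition}

\begin{proof}
Let $\mathcal X$ be a lifting of $X_0$ over a complete discrete valuation ring with fraction field $K$. Its geometric generic fibre is defined over a countable algebraically closed field $K_0\subset\bar K$. Choose an embedding $K_0\subset\CC$, and let $M$ be the resulting complex manifold. Put $\Gamma=\pi_1(M)$. By \cite[Expos\'e X]{SGA1}, specialization gives a homomorphism $\Gamma\to\pet(X_0)=\pet(X)$ with dense image.

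Fix a component $Z'$ of $Z(\EE)$. Its periodic points are dense, and each gives a point of the finite type $\bar\FF_p$-scheme $\Hom(\Gamma,\GL_2)$. So one irreducible component $W$ of this scheme contains a set $\Sigma$ of periodic points that is dense in $Z'$. Let $\rho_\eta:\Gamma\to\GL_2(L)$ be the generic point of $W$.

\medskip
\emph{Step 1. The image of $\rho_\eta$ is Zariski dense in $\PGL_2$.} Otherwise a subgroup $\Gamma'$ of finite index fixes a line in $\bar L^2$. This is a closed condition, so $\Gamma'$ fixes a line in every $\rho\in\Sigma$. The closure of the image of $\Gamma'$ defines a finite \'etale cover $X_1\to X$, on which no member of $\Sigma$ is slope stable. Stability is open, so no member of $Z'$ is stable on $X_1$. But $\EE|_{X_1}$ is simple, which contradicts (F2).

\medskip
\emph{Step 2. A correspondence in characteristic zero.} A finitely generated linear torsion group is finite. So by Step 1 some $\rho_\eta(\gamma)$ has infinite order in $\PGL_2(L)$. This means that $\theta={\rm tr}(\rho_\eta(\gamma))^2/\det\rho_\eta(\gamma)$ is transcendental over $\bar\FF_p$. Choose a discrete valuation of $L$ that is negative on $\theta$, and let $\hat L$ be the completion. Then $\gamma$ acts hyperbolically on the Bruhat--Tits tree of $\PGL_2(\hat L)$, whose set of ends is $\mathbb P^1(\hat L)$. By Step 1, $\Gamma$ preserves no end and no pair of ends.

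Apply the Gromov--Schoen theorem to the minimal invariant subtree. We get a fibration $M\to D$ over a curve whose general fibre group fixes at least three ends. So $\rho_\eta$ sends this group to scalars, and hence so does every $\rho\in\Sigma$.

Choose an irreducible curve $D'\subset M$ dominating $D$. Let $P$ be a resolution of the component of $M\times_DD'$ that dominates $M$, with projections $p_1,p_2:P\to M$. Over a dense open subset of $D'$, the map $p_2$ is a smooth fibration with the diagonal as a section, and $p_1^*\End\rho$ is trivial on its fibres. Therefore
\begin{equation}\label{corr}
p_1\text{ is surjective},\qquad \dim p_2(P)\le1,\qquad p_1^*\End\rho\simeq p_2^*\End\rho\quad\text{for all }\rho\in\Sigma .
\end{equation}
Spread out $(P,p_1,p_2)$ to a smooth projective family over a smooth, not necessarily projective, $K_0$-variety. The family is topologically locally trivial, so a general $K_0$-fibre still satisfies \eqref{corr}. After a finite extension of $K$, we may thus assume that $(P,p_1,p_2)$ is defined over $K$.

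\medskip
\emph{Step 3. Reduction modulo $p$.} Choose a normal flat projective model $\mathcal P$ of $P$ to which $p_1$ and $p_2$ extend as morphisms to $\mathcal X$. Each $\End\rho$ is a local system with finite monodromy on $\mathcal X$. The isomorphisms between its two pullbacks (with coefficients in a finite field) form a finite \'etale $\mathcal P$-scheme. By \eqref{corr}, this scheme has a section over $P_{K'}$ for some finite extension $K'/K$. The section extends to the normalization $\mathcal P'$ of $\mathcal P$ in $P_{K'}$.

The field $K'$ can be taken to be $K$ for all $\rho$. Indeed, we may assume that $P$ has a $K$-point. It extends to a section of $\mathcal P$, along which our \'etale scheme splits because $k$ is algebraically closed. A section over the connected scheme $P_{\bar K}$ is determined by its value at this point, so it is Galois invariant.

Thus the isomorphisms in \eqref{corr} hold on $\mathcal P$. Some component $P_0$ of its special fibre maps onto $X_0$ by $p_1$, and $\dim p_2(P_0)\le1$. By \cite{dJ} there is a smooth projective $X'$ with a morphism to $X\times_{X_0,p_1}P_0$ such that $X'\to X$ is surjective. Let $v:X'\to C$ be the Stein factorization of $p_2:X'\to X_0$, so that $C$ is a curve or a point. For each $\rho\in\Sigma$, the bundle defined by $\End\rho$ is trivial on all fibres of $v$. Since $\Sigma$ is dense in $Z'$, the bundle $\End E_n$ has at least four independent sections on each reduced closed fibre for infinitely many $n$. By (F5), $\End\EE|_{X'}$ is a pullback from $C$.
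\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Proposition \ref{ranktwo} with $X_0=X$, and then Proposition \ref{unramify}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (3) follows from Theorems \ref{curves} and \ref{ML} and Propositions \ref{tauML} and \ref{extensions}.

(1) Suppose that the monodromy group of $\EE$ contains $\SL_2$. Proposition \ref{ranktwo}, with $X_0=X$ or $X_0=Y$, shows that $\End\EE$ comes from a curve. So $\End\EE$ descends, and then $\EE$ descends by Proposition \ref{extensions}. Otherwise the identity component of the monodromy group is solvable. By (F3), $\EE$ becomes an extension of $F$-divided line bundles on a finite \'etale cover. We conclude by Lemma \ref{easy} and Proposition \ref{extensions}.

(2) By (F4) it suffices to show that every $\EE$ descends. Let $\dim Y\le2$. The surjective case is (F4). In the remaining case, the Stein factorization $X\to C$ of $f$ has $\dim C\le1$, and it is bijective on $\pet$. By (F4), $\EE$ is a pullback from $C$, so Theorem \ref{curves} applies.

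Now let $C_1\times\dots\times C_m\to X$ be surjective. Every connected finite \'etale cover of the product is dominated by a product of such covers. By Lemma \ref{easy}, we may therefore assume that $\EE$ has connected monodromy and that the product surjects on $\pet(X)$. By (F3) and (F4), $\prod_i\pF(C_i)$ maps onto the monodromy group. By Proposition \ref{extensions} we may also assume that $\EE$ is simple. Its monodromy group is then reductive, and $\End\EE$ is a representation of a product of adjoint simple groups $G_j$.

The images of the groups $\pF(C_i)$ in $G_j$ are smooth normal subgroups that commute with each other and generate $G_j$. So all but one of them are trivial, and every representation of $G_j$ comes from a curve. The simple subquotients of $\End\EE$ are tensor products of such representations. They descend by Theorem \ref{curves}, and Proposition \ref{extensions} applies.
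\end{proof}

In \cite[\S 5.4]{Es} Esnault asks whether $\pet(X)$ must be finite if all $F$-divided bundles on $X$ have finite monodromy. Replacing the Gromov--Schoen theorem by superrigidity shows that it need not be.

\begin{Proposition}\label{finiteness}
For all large $p$ there is a smooth projective variety over $\bar\FF_p$ with infinite \'etale fundamental group on which every $F$-divided bundle has finite monodromy.
\end{Proposition}

\begin{proof}
Let $M$ be a compact quotient of an irreducible bounded symmetric domain of rank at least two by a torsion-free lattice $\Gamma$. Passing to a subgroup of finite index, we may assume that $\Gamma$ has infinite pro-$\ell$ completion for some prime $\ell$. Let $X$ be a good reduction of $M$ in characteristic $p\ne\ell$. Then $\pet(X)$ is infinite by \cite[Expos\'e X]{SGA1}.

Every linear representation of $\Gamma$ over a field of positive characteristic has finite image \cite[Chapters VIII and IX]{Ma}. Apply this to the generic points of $\Hom(\Gamma,\GL_r)_{\bar\FF_p}$. It follows that a single finite \'etale cover of $X$ trivializes all periodic bundles of rank $r$. By Lemma \ref{density}, semicontinuity and (F5), it trivializes all $F$-divided bundles of rank $r$.
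\end{proof}

\section{Failure of the Mordell--Lang property}

In this section $k=\bar\FF_p$. Fix a prime $\ell\ne p$ and consider the map
$$V:\mathbb A^2\to\mathbb A^2,\qquad V(x,y)=(x^\ell,x^\ell y^\ell).$$
We realize $V$ by Frobenius pullback on a family of Hecke modifications of the trivial bundle.

\subsection{Functions with prescribed jets}

The next lemma is an elementary case of the approximation theorems of R.~Rumely and L.~Moret-Bailly (see \cite{MB}).

\begin{Lemma}\label{jets}
Let $P^+\ne P^-$ be points of a curve $C$, let $\Sigma$ be a finite set of other points, let $c_P\in\cO_{C,P}^\times$ for $P\in\Sigma$, and let $\mu\ge1$. On some finite cover of $C$ there is a non-constant function $f$ whose zeros lie over $P^+$, whose poles lie over $P^-$, and which is congruent to $c_P$ modulo $\fm_P^\mu$ at all points over each $P\in\Sigma$.
\end{Lemma}

\begin{proof}
The groups ${\rm Pic}^0(C)(k)$ and $(\cO_{C,P}/\fm_P^n)^\times$ are torsion. Choose an even $d$ such that $c_P^d\equiv1$ modulo $\fm_P^\mu$ for all $P\in\Sigma$. The polynomial $g_P=(T-c_P)^{d-1}(T-c_P^{1-d})$ has constant term $1$. Choose $b_1,\dots,b_{d-1}\in\cO(C\setminus P^-)$, and a function $h$ whose divisor is a positive multiple of $P^+-P^-$, such that
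$$g=T^d+b_{d-1}T^{d-1}+\dots+b_1T+h\equiv g_P\pmod{\fm_P^{\mu d}}\qquad(P\in\Sigma).$$
After replacing $h$ by a power, all $b_i/h$ are regular at $P^-$. Since $h$ is not constant, $g$ has a non-constant root $f$. It is integral away from $P^-$, and $1/f$ is integral away from $P^+$. Over $P\in\Sigma$ we have $g_P(f)\equiv0$ modulo $\fm_P^{\mu d}$, which gives the congruence.
\end{proof}

\subsection{The example}

\begin{Proposition}\label{family}
There are a power $q=p^e$, a curve $C$, and an algebraic family $(\cE_a)_{a\in\mathbb A^2}$ of pairwise non-isomorphic semistable bundles of rank two and degree zero on $C$ such that $F^{e*}\cE_a\simeq\cE_{V(a^q)}$ for all $a\in k^2$.
\end{Proposition}

\begin{proof}
\emph{Step 1. Matrices.} Put $A=k[x,y]$. Write $I_{ij}$ for the matrix units, and set $u(r)=1+rI_{12}$ and $w=1+I_{21}$. For $\gamma\in\SL_2(A)$ put
$$t_\gamma(\lambda)=\gamma\,{\rm diag}(\lambda,1)\,\gamma^{-1},\qquad \pi_\gamma=\gamma I_{11}\gamma^{-1}.$$
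Let $\Lambda$ be the group generated by $\SL_2(k)$ and by $u(cx),u(cy),u(cxy)$ with $c\in k$.

We claim that the $k$-span of the $\pi_\gamma$ with $\gamma\in\Lambda$ contains $A\cdot I_{12}$. This span is stable under conjugation by $\Lambda$. It contains $rI_{12}=\pi_1-\pi_{u(r)}$ for $r=1,x,y,xy$. If it contains $rI_{12}$, then it contains $rI_{21}$. Hence it contains the coefficient $-rx^2I_{12}$ of $c^2$ in $u(cx)\,rI_{21}\,u(-cx)$, and likewise $ry^2I_{12}$. The claim follows.

Let $S=\{0,1,x,y,xy,V^*x,V^*y,V^*(xy)\}$ and $L=\{w\}\cup u(S)$. We have $t_{u(r)}(\lambda)t_1(\lambda^{-1})=u((1-\lambda)r)$, and $w$ gives the lower unipotent matrices in the same way. So the matrices $t_\gamma(\lambda)$ with $\gamma\in L$ and $\lambda\in k^\times$ generate a group containing $\Lambda$ and $V^*\Lambda$.

We can therefore find $\gamma_1,\dots,\gamma_m\in L$, among which every element of $L$ occurs, and $\gamma_{m+1},\dots,\gamma_N\in\Lambda$, with the following properties. Write $t_i=t_{\gamma_i}$.
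\begin{enumerate}
\item[(a)] For each $r\in S$ there are $c_{rj}\in k$ with $\sum_{j>m}c_{rj}\pi_{\gamma_j}=(V^*r-r)I_{12}$.
\item[(b)] For each $i>m$ there are $\lambda_{ij}\in k^\times$ with $t_1(\lambda_{i1})\cdots t_m(\lambda_{im})=V^*(\gamma_i)\gamma_i^{-1}$.
\end{enumerate}
Indeed, first choose the elements of $\Lambda$ needed for (a). Then concatenate the words needed for (b), using $t_j(1)=1$.

\medskip
\emph{Step 2. Functions.} We construct a curve $C_0$ with non-constant functions $f_1,\dots,f_N$ satisfying the following conditions. Let $P$ be a zero or a pole of $f_i$, and let $\epsilon$ be whichever of $f_i^{\pm1}$ vanishes at $P$.
\begin{itemize}
\item For $j<i$ we have $f_j(P)=\lambda_{ij}$ if $j\le m<i$, and $f_j(P)=1$ otherwise.
\item For $j>i$ we have $f_j\equiv1+c\epsilon$ modulo $\epsilon\fm_P$. Here $c=c_{rj}$ if $P$ is a pole, $i\le m<j$ and $\gamma_i=u(r)$; otherwise $c=0$.
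\end{itemize}
Start with $2N$ distinct marked points $P_i^\pm$ on $\mathbb P^1$. Construct $f_1,f_2,\dots$ in turn by Lemma \ref{jets}, lifting the marked points to each new cover. The function $f_j$ gets its zeros and poles over $P_j^\pm$, the required jets at the zeros and poles of the earlier functions, and the required values at the points $P_i^\pm$ with $i>j$. The conditions already achieved persist on covers.

Put $\tau=t_1(f_1)\cdots t_N(f_N)$. At a zero or pole $P$ of $f_i$, write $\tau=h\,t_i(f_i)$. The product of the factors with $j>i$ is congruent modulo $\epsilon\fm_P$ either to $1$ or, in the case covered by (a), to $1+\epsilon(V^*r-r)I_{12}$. Conjugation by $t_i(f_i)$ introduces at worst a factor $\epsilon^{-1}$, and for $\gamma_i=u(r)$ it multiplies $I_{12}$ by $f_i$. So $h\in\GL_2(\cO_{C_0,P}\otimes A)$, and
$$h(P)=\begin{cases}1&\text{if $i\le m$ and $P$ is a zero,}\\ V^*(\gamma_i)\gamma_i^{-1}&\text{otherwise.}\end{cases}$$
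Let $\alpha_i$ and $\beta_i$ be the lines spanned by the first and second columns of $\gamma_i$. For $i\le m$ the line $\alpha_i$ is constant. So in all cases $h(P)\alpha_i=V^*\alpha_i$ at zeros and $h(P)\beta_i=V^*\beta_i$ at poles.

\medskip
\emph{Step 3. Bundles.} Choose $q=p^e$ such that all $\gamma_i$ are defined over $\FF_q$ and $q-1>2\sum_i\deg f_i$. Let $C\to C_0$ be the abelian cover obtained by adjoining functions $g_i$ with $g_i^{q-1}=f_i$. For $a\in k^2$, define $\cE_a\subset k(C)^2$ by its stalks: these are $t_i(g_i^{-1})(a)\cO^2$ at the zeros and poles of $g_i$, and $\cO^2$ elsewhere. The $\cE_a$ form an algebraic family with trivial determinant. The stalk is $g_i^{-1}\alpha_i(a)\cO+\cO^2$ at a zero of $g_i$, and $\beta_i(a)\cO+g_i^{-1}\cO^2$ at a pole.

Put $b=a^q$. The corresponding stalks of $F^{e*}\cE_a$ are $t_i(f_i^{-1}g_i^{-1})(b)\cO^2$, and $\tau(b)$ carries them to $h(b)\,t_i(g_i^{-1})(b)\cO^2$. Since $|{\rm ord}_Pf_i|\le q-1$, the matrix $h$ is congruent to $h(P)$ modulo whichever of $g_i^{\pm1}$ vanishes over $P$. By Step 2, these lattices are the stalks of $\cE_{V(b)}$. At all other points $\tau(b)$ is invertible. So $\tau(b)$ is an isomorphism $F^{e*}\cE_a\to\cE_{V(b)}$.

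\medskip
\emph{Step 4. The bundles are distinct.} Put $n=\deg(C/C_0)$ and $\delta=\sum_i\deg g_i$, so that $\delta<n/2$. A Galois invariant line in $k(C)^2$ is defined over $k(C_0)$. If it is not constant, its degree in $\cE_a$ is at most $-n+\delta<-\delta$. The degree of a constant line is $-\sum\deg g_i$, where the sum is over those $i$ for which it differs from both $\alpha_i(a)$ and $\beta_i(a)$. This number lies in $[-\delta,0)$, because no line is spanned by a column of each of the three matrices $1$, $u(1)$ and $w$. In particular, $\cE_a$ is semistable.

Suppose that $\cE_a\simeq\cE_{a'}$. The Galois group has an eigenvector $\phi\ne0$ in $\Hom(\cE_a,\cE_{a'})$. Its kernel and image are invariant, and invariant lines have negative degree, so $\phi$ is an isomorphism. By the degree bounds it takes constant lines to constant lines. So it is a function times a constant matrix, and comparing determinants shows that the function is constant. Thus $\phi$ takes $\alpha_i(a)$ to $\alpha_i(a')$ and $\beta_i(a)$ to $\beta_i(a')$ for all $i$. The cases $\gamma_i=1,u(1)$ show that $\phi$ is a scalar. The cases $\gamma_i=u(x),u(y)$ then give $a=a'$.
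\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $\Psi(a)=V(a^q)$. Choose roots of unity $\xi_n$ of order $\ell^n$ with $\xi_{n+1}^{\ell q}=\xi_n$. Define $n_1=1$ and $n_{j+1}=n_j+\ell^{n_j-1}$, and let $\nu\in\mathbb Z_\ell$ be the limit of the $n_j$. The points $a_n=(\xi_n,\xi_n^{\nu-n})$ satisfy $\Psi(a_{n+1})=a_n$. By Proposition \ref{family}, there is an $F$-divided bundle $\EE$ with $E_{en}=\cE_{a_n}$.

Let $D\subset\mathbb A^2$ be the union of the lines on which $y$ is a primitive $\ell$-th root of unity. The $\ell$-adic valuation of $\nu-n_j$ is exactly $n_j-1$, so $a_{n_j}\in D$ for all $j$.

If $\cE_a$ is \'etale trivializable, then it is Frobenius periodic, as $k=\bar\FF_p$. The members of the family are distinct, so $a$ is periodic for $\Psi$. Its coordinates are then $\ell^m$-th powers in one finite field for every $m$. Hence they are zero or have order prime to $\ell$, and $a\notin D$. So the family $(\cE_a)_{a\in D}$ has the required properties.
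\end{proof}

\begin{Corollary}
The $F$-divided bundle constructed above does not have the Mordell--Lang property.
\end{Corollary}

\begin{proof}
The framings of the $\cE_a$ with $a\in D$ form an invariant constructible set without periodic points. By Lemma \ref{density}, its intersection with $Z(\EE)$ is nowhere dense in $Z(\EE)$. This intersection contains framings of $E_n$ for infinitely many $n$.
\end{proof}

\end{document}
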